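\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\kom}{\mathcal{K}}
\newcommand{\ope}{\mathcal{L}}
\newcommand{\toe}{\mathcal{T}_0}
\newcommand{\pim}{\mathcal{O}}
\newcommand{\grad}{\mathbin{\hat\otimes}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\sfl}{sf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Invertible $KK$-Classes and Spectral Flow]{Invertible $KK$-Classes and Spectral Flow in von Neumann Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
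\maketitle

\centerline{\textbf{Abstract}}
Kaad, Nest and Rennie showed that the spectral flow of a semifinite spectral triple $(\A,H,D)$ relative to $(N,\tau)$ is computed by a class in $KK^1(A,B)$, where $B$ is a separable algebra of $\tau$-compact operators. We show that when $N$ has no minimal projections the class can be chosen to be a $KK$-equivalence. The values of the spectral flow are then exactly the values of the trace on $K_0(B)$. The class comes from a perturbation of $D$ whose support has arbitrarily small trace.

When $N$ is a factor of type II, every $KK$-theoretic factorisation of the class of $D$ is realised by the perturbed operator, with $B$ simple and having a unique trace. For a non-zero closed ideal $J$ in any properly infinite von Neumann algebra, invertible classes exist for all triples if and only if $J$ is not of type I. We assume neither nuclearity nor the universal coefficient theorem.

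\tableofcontents

\section{Introduction}

Spectral flow in a semifinite von Neumann algebra $(N,\tau)$ is a real number, \cite{Ph}, and $K$-theory restricts the numbers that can occur. Let $(\A,H,D)$ be a unital semifinite spectral triple with $A=\overline{\A}$ separable. The main theorem of Kaad, Nest and Rennie, \cite[Theorem 6.9]{KNR}, provides a separable $C^*$-algebra $B$ of $\tau$-compact operators and a class $[D_B]\in KK^1(A,B)$ such that
\begin{equation}\label{knr}
\sfl(D,u^*Du)=\tau_*\big([u]\grad[D_B]\big)
\end{equation}
for all unitaries $u\in\A$. So the spectral flow lies in the countable group $\tau_*(K_0(B))$, and is refined by a $C^*$-spectral flow with values in $K_0(B)$.

The construction was extended to non-unital triples in \cite{CGRS}, and related to $KK$-theory with real coefficients in \cite{AAS}. Spectral flow with values in the $K$-theory of a given coefficient algebra is developed in \cite{W,NSW,BCDR}. As far as we know, it has not been determined how sharp the constraint from \eqref{knr} can be made, or which algebras $B$ can occur. For the algebra constructed in \cite{KNR} the constraint need not be sharp, even on the circle (Remark \ref{sharp}).

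We show that if $N$ has no minimal projections, then \eqref{knr} holds with an \emph{invertible} class. The $C^*$-spectral flow is then an isomorphism $K_1(A)\to K_0(B)$, so it admits no further refinement, and the constraint is exact. If $N$ is a factor of type II we also obtain all the coarser refinements: every factorisation of the class of $D$ through a separable $C^*$-algebra is realised by a simple algebra $B$ with a unique trace. In particular, every factorisation of the numerical spectral flow through a countable abelian group is a $C^*$-spectral flow. The precise statements are Theorem \ref{main} and Corollary \ref{groups}.

The universal algebras of Cuntz and Zekri, \cite{Cu,Z}, already express any $KK$-class as an equivalence followed by a $*$-homomorphism. That homomorphism usually has a kernel, and passing to its image changes the $K$-theory. The problem here is to realise the equivalence by a subalgebra of the given $N$, and by an operator close to $D$.

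In Section \ref{crossed} we identify the algebra of \cite{KNR} as a quotient of a crossed product by $\rr$, reversing the passage from flows to semifinite index problems in \cite{PR}. The Thom isomorphism of \cite{FS} then gives a criterion for invertibility. Section \ref{perturb} shows that the criterion can be met by a small perturbation of $D$.

Section \ref{subalg} determines the $KK$-types of the algebras lying between a given separable algebra and the $\tau$-compact operators of a type II factor. Section \ref{ideals} treats arbitrary ideals, and Section \ref{numerical} draws the conclusions for spectral flow. The Appendix lists the results from $KK$-theory that we quote, and shows how a factorisation in $KK$-theory can be realised by $*$-homomorphisms.

\section{Kasparov Modules from Crossed Products}\label{crossed}

\subsection{Basic Definitions}

Let $N$ be a von Neumann algebra on $H$, and let $J$ be a norm closed ideal in $N$. For a separable $C^*$-algebra $X$, we let $KK^*(X,J)$ be the direct limit of the groups $KK^*(X,B)$ over the separable subalgebras $B\subseteq J$, and we write $i_*$ for the canonical maps into this limit. The Kasparov product is denoted by $\grad$. An \emph{equivalence} is an invertible class, even or odd, or a $*$-homomorphism whose class is invertible. A subalgebra is \emph{non-degenerate} if it contains an approximate unit for the larger algebra. We abbreviate completely positive and contractive to c.p.c.

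\begin{definition}\cite{KNR}
A \emph{von Neumann spectral triple} $(\A,H,D)$ relative to $(N,J)$ is given by a $*$-subalgebra $\A\subseteq N$ and a selfadjoint operator $D$ affiliated to $N$ such that each $a\in\A$ preserves $\Dom D$, the commutator $[D,a]$ is bounded, and $a(D-\lambda)^{-1}\in J$ for $\lambda\notin\rr$. It is \emph{unital} if $1\in\A$. It is \emph{semifinite} if $J=\kom_N$ is the closed ideal generated by the projections of finite trace, for a faithful normal semifinite trace $\tau$ on $N$.
\end{definition}

We always assume that $A=\overline{\A}$ is separable and non-zero. Triples need not be unital. Put $F_D=D(1+D^2)^{-1/2}$.

\begin{definition}
A \emph{coefficient algebra} for $D$ is a separable $C^*$-algebra $B\subseteq J$ such that $AB\subseteq B$, $F_DB\subseteq B$, and both $[F_D,a]$ and $a(1-F_D^2)$ lie in $B$ for all $a\in A$. The class of the Kasparov module $(B,F_D)$ is denoted by $[D_B]\in KK^1(A,B)$.
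\end{definition}

The basic example is
\[
\B(D)=C^*\big(a\varphi(D)\ :\ a\in A,\ \varphi\in C_0(\rr)\big)\subseteq J.
\]
To study it, put $\alpha_t=\mathrm{Ad}\,e^{itD}$ and let $C_D$ be the $C^*$-algebra generated by all the $\alpha_t(A)$. For $a\in\A$ we have $\|\alpha_t(a)-a\|\leq|t|\,\|[D,a]\|$, so $C_D$ is separable and $\alpha$ is a continuous action on it. Let $e^{it\partial}$ be the canonical unitary group of multipliers of $C_D\rtimes_\alpha\rr$. The crossed product is the closed span of the elements $c\varphi(\partial)$, and there is a $*$-homomorphism
\[
\Phi:C_D\rtimes_\alpha\rr\to N,\qquad \Phi\big(c\varphi(\partial)\big)=c\varphi(D).
\]
By the theorem of Fack and Skandalis, \cite{FS}, \cite[Section 19.3]{Bl}, the pair $(C_D\rtimes_\alpha\rr,F_\partial)$ is an odd Kasparov module, and its class $t_\alpha\in KK^1(C_D,C_D\rtimes_\alpha\rr)$ is an equivalence.

\begin{lemma}\label{generate}
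The elements $a\varphi(\partial)$, with $a\in A$ and $\varphi\in C_0(\rr)$, generate $C_D\rtimes_\alpha\rr$. Hence $\B(D)$ is the image of $\Phi$, and is a coefficient algebra.
\end{lemma}

\begin{proof}
Let $E$ be the $C^*$-algebra they generate, and let $(\psi_n)$ be an approximate unit for $C_0(\rr)$. Factorise $a=a_1a_2$ and $\varphi=\varphi_1\varphi_2$. For $a'\in A$ and $f\in C_b(\rr)$, the elements
\[
a'\varphi(\partial)a=a'\varphi_1(\partial)\cdot\varphi_2(\partial)a,\qquad
f(\partial)a\varphi(\partial)=\lim_n\,(f\psi_n)(\partial)a_1\cdot a_2\varphi(\partial)
\]
lie in $E$. It follows that $A$ and the $e^{it\partial}$ multiply $E$ into itself, and so does $C_D$. Also $\alpha_t(a)\varphi(\partial)=e^{it\partial}ae^{-it\partial}\varphi(\partial)\in E$. Thus $E$ contains every $c\varphi(\partial)$. The last claim follows by applying $\Phi$ to the module defining $t_\alpha$.
\end{proof}

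For a unital triple, $\B(D)$ is therefore the algebra of \cite[Theorem 5.3]{KNR}. The additional generators listed there are redundant.

\begin{lemma}\label{canonical}
The class $[D]:=i_*[D_B]\in KK^1(A,J)$ does not depend on the coefficient algebra $B$. If $B\subseteq B'$ are coefficient algebras, the inclusion carries $[D_B]$ to $[D_{B'}]$. If $(\A,H,D')$ is another triple and $F_{D'}-F_D\in J$, then $[D']=[D]$.
\end{lemma}

\begin{proof}
For the second claim, a homotopy is given by $F_D$ acting on the module $\{f\in C([0,1],B'):f(0)\in\overline{BB'}\}$, on which $B$ acts by compact operators. Now let $B_1$ and $B_2$ be coefficient algebras for $D$ and $D'$. Then $J\cap C^*(A,F_D,F_{D'},B_1,B_2)$ is a coefficient algebra for both, and over it the two modules are compact perturbations of each other. This proves the third claim, and the first is the case $D'=D$.
\end{proof}

\subsection{A Criterion for Invertibility}

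Let $A*C_0(\rr)$ be the full free product, without amalgamation. A selfadjoint operator $T$ on $H$ defines a representation $\pi_T$ of this algebra, by $\pi_T(a)=a$ and $\pi_T(\varphi)=\varphi(T)$.

\begin{definition}
The operator $D$ is \emph{self-similar} if
\[
\|\pi_{sD+\lambda}(b)\|\leq\|\pi_D(b)\|
\]
for all $b\in A*C_0(\rr)$, $s\in[0,1]$ and $\lambda\in\rr$.
\end{definition}

\begin{theorem}\label{criterion}
If $D$ is self-similar, then $[D_{\B(D)}]\in KK^1(A,\B(D))$ is an equivalence.
\end{theorem}

\begin{proof}
The class is the product of the inclusion $A\to C_D$, the equivalence $t_\alpha$, and the surjection $\Phi:C_D\rtimes_\alpha\rr\to\B(D)$. We use translations to show that $\Phi$ is injective, and dilations to show that the inclusion is a homotopy equivalence.

Let $\Phi_\lambda$ be the representation $c\varphi(\partial)\mapsto c\varphi(D+\lambda)$. Since $\alpha$ is implemented on $H$ by $e^{itD}$, the regular representation of the crossed product on $L^2(\rr,H)$ is unitarily equivalent, after a Fourier transform, to $\int^\oplus\Phi_\lambda\,d\lambda$. So $\|x\|=\sup_\lambda\|\Phi_\lambda(x)\|$ for all $x$. If $x$ is a polynomial in elements $a\varphi(\partial)$ and their adjoints, self-similarity gives $\|\Phi_\lambda(x)\|\leq\|\Phi(x)\|$. Such $x$ are dense by Lemma \ref{generate}, so $\Phi$ is isometric.

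Next let $c$ be a polynomial without constant term in elements $\alpha_{t_j}(a_j)$. For $s\in[0,1]$, let $c_s$ be the same polynomial in the $\alpha_{st_j}(a_j)$. Let $b_n\in A*C_0(\rr)$ be the same polynomial in the elements
\[
(e^{it_jx}\psi_n)\,a_j\,(e^{-it_jx}\psi_n),
\]
where $x$ is the coordinate on $\rr$. Let $\varphi\in C_0(\rr)$. As $\psi_n(\partial)\to1$ strictly, $\pi_D(b_n\varphi)\to c\varphi(D)$ in norm. Also $\pi_{sD}(b_n\varphi)\to c_s\varphi(sD)$ strongly. Self-similarity gives $\|c_s\varphi(sD)\|\leq\|c\|\,\|\varphi\|$, and letting $\varphi$ increase to $1$ we find $\|c_s\|\leq\|c\|$.

Thus $\theta_s(c)=c_s$ extends to a $*$-endomorphism of $C_D$. The path $s\mapsto\theta_s$ is norm continuous on generators, and hence on every element. It joins $\theta_1=\id$ to the retraction $\theta_0$ of $C_D$ onto $A$.
\end{proof}

\section{Perturbations of Small Rank}\label{perturb}

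In this section $(N,\tau)$ is semifinite and has no minimal projections. We write $R(x)$ for the range projection of $x$, and $\rk x=\tau(R(x))$. The rank is subadditive, is invariant under taking adjoints, and satisfies $\rk(yxz)\leq\rk x$ and $\|x\|_p\leq\|x\|(\rk x)^{1/p}$.

\begin{lemma}\label{rank}
Let $x\in N$ and $0<r<\|x\|$.
\begin{enumerate}
\item There is a $\delta>0$ such that $\|x'\|>r$ for all $x'\in N$ with $\rk(x-x')<\delta$.
\item Given a finite set $\Sigma\subseteq N$, an integer $m$ and $\delta>0$, there are projections $q_0\leq\dots\leq q_m$ in $N$ such that $\|xq_0\|>r$, $\tau(q_m)<\delta$, and $\Sigma q_jH\subseteq q_{j+1}H$ for $j<m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e\neq0$ be the spectral projection of $|x|$ for $(r,\infty)$. If $\rk(x-x')<\tau(e)$, then $eH$ meets $\ker(x-x')$ in a non-zero vector, which proves (1). For (2), choose a non-zero $q_0\leq e$ with $\tau(q_0)<\delta(1+|\Sigma|)^{-m}$, and put $q_{j+1}=q_j\vee\bigvee_{y\in\Sigma}R(yq_j)$.
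\end{proof}

We will also use the following observation. If $x_n\in N$ and $\rk(x_n-x_{n-1})\leq\delta_n$ with $\sum\delta_n<\infty$, then the projections $e_n$ onto $\bigcap_{k>n}\ker(x_k-x_{k-1})$ increase to $1$, and
\begin{equation}\label{tails}
\tau(1-e_n)\leq\sum_{k>n}\delta_k,\qquad x_ke_n=x_ne_n\quad(k\geq n).
\end{equation}

Call $\A$ \emph{$\sigma$-precompact} if it is a countable union of sets which are precompact in the operator norm. This holds when $\A$ is countably generated, and for the smooth or Lipschitz functions on a compact manifold. It can always be arranged by passing to a dense $*$-subalgebra, which changes neither $A$ nor $[D]$.

Let $(\A,H,D)$ be a semifinite spectral triple with $\A$ $\sigma$-precompact. Cover $\A$ by a sequence of precompact sets on each of which $\|[D,\cdot\,]\|$ is bounded, and rescale these sets by small constants. Their union is then a precompact set $S$ which spans $\A$ and satisfies $\sup_{a\in S}\|[D,a]\|\leq1/2$. For $W\in N$ and $b\in A*C_0(\rr)$ put
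\[
L(W)=\sup_{a\in S}\|[W,a]\|,\qquad
\nu(b)=\sup_{W\in\Omega}\|\pi_{D+W}(b)\|,
\]
where $\Omega=\{W\in N:W=W^*,\ L(W)<1\}$. A \emph{polynomial} in $A*C_0(\rr)$ is an element of the dense $*$-subalgebra generated by $A$ and the functions $(x\pm i)^{-1}$. The next lemma uses the tridiagonal cut-off technique of Berg and Voiculescu.

\begin{lemma}\label{surgery}
Let $V\in\Omega$, let $b$ be a polynomial, and let $0<r<\nu(b)$. For any $\delta>0$ and $1\leq p<\infty$ there is a $V'\in\Omega$ with
\[
\rk(V'-V)<\delta,\qquad\|V'-V\|_p<\delta,\qquad\|\pi_{D+V'}(b)\|>r.
\]
\end{lemma}

\begin{proof}
Choose $W\in\Omega$ with $\|\pi_{D+W}(b)\|>r$. Let $\eta>0$, and let $m$ exceed the degree of $b$. Let $\Sigma=\Sigma^*$ be a finite set containing $W$, the resolvents $(D+W\pm i)^{-1}$, the elements of $A$ occurring in $b$, and an $\eta$-net in $S$. Apply Lemma \ref{rank}(2) to $\pi_{D+W}(b)$ to obtain $q_0\leq\dots\leq q_{2m}$, and put
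\[
g=\frac{\pi}{2m}\sum_{j=m+1}^{2m}q_j,\qquad h=\sin g,\qquad k=\cos g,\qquad V'=kVk+hWh.
\]
Each $y\in\Sigma$ is block tridiagonal for the decomposition $q_0,q_1-q_0,\dots,1-q_{2m}$. The operators $h$ and $k$ are scalar on each block, and their values on neighbouring blocks differ by at most $\pi/2m$. So $\|[h,y]\|$ and $\|[k,y]\|$ are at most $\pi\|y\|/m$, and
\[
L(h),\,L(k)\leq2\eta+\frac{\pi}{m}\sup_{a\in S}\|a\|.
\]
Since $h^2+k^2=1$, we have $\|kxk+hyh\|\leq\max(\|x\|,\|y\|)$ for all $x,y$. Therefore
\[
L(V')\leq\max\big(L(V),L(W)\big)+2\|V\|L(k)+2\|W\|L(h).
\]
We fix $\eta$ and $m$ so that the preceding bounds make this less than $1$.

The compression of $V'-V$ to $1-q_{2m}$ is zero, so $\rk(V'-V)\leq2\tau(q_{2m})$. Moreover $\|V'\|\leq\max(\|V\|,\|W\|)$. The first two estimates thus hold once $\tau(q_{2m})$ is small enough.

Finally, $h=1$ and $k=0$ on $q_{m+1}H$, so $V'q_m=Wq_m$. The resolvent identity gives
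\[
(D+V'\pm i)^{-1}q_j=(D+W\pm i)^{-1}q_j\qquad(j<m).
\]
Applying the letters of each monomial of $b$ in turn, we obtain $\pi_{D+V'}(b)q_0=\pi_{D+W}(b)q_0$, and this has norm greater than $r$.
\end{proof}

\begin{theorem}\label{perturbation}
Suppose that $N$ has no minimal projections, and let $(\A,H,D)$ be a semifinite spectral triple with $\A$ $\sigma$-precompact. Let $\varepsilon>0$ and $1\leq p<\infty$. There is a selfadjoint $V\in L^p(N,\tau)$ with $\rk V<\varepsilon$ and $\|V\|_p<\varepsilon$ such that $D+V$ is essentially selfadjoint, and its closure $D'$ has the following properties.
\begin{enumerate}
\item $(\A,H,D')$ is a semifinite spectral triple, and $(D'+i)^{-1}-(D+i)^{-1}$ has rank less than $\varepsilon$.
\item $F_{D'}-F_D\in\kom_N$, so that $[D']=[D]$.
\item $D'$ is self-similar, so that $[D'_{\B(D')}]$ is an equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a countable dense set of polynomials. List as $(b_n,r_n)$, $n\geq1$, the pairs consisting of one of these polynomials and a rational number with $0<r_n<\nu(b_n)$. Starting from $V_0=0$, use Lemma \ref{surgery} to choose $V_n\in\Omega$ such that, with $D_n=D+V_n$,
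\[
\rk(V_n-V_{n-1})<\delta_n,\qquad\|V_n-V_{n-1}\|_p<\delta_n,\qquad\|\pi_{D_n}(b_n)\|>r_n.
\]
The $\delta_n$ are chosen during the induction, with $\sum\delta_n<\varepsilon$ and with the following property. If $T$ is selfadjoint and affiliated to $N$, then
\begin{equation}\label{persist}
\rk\big((T+i)^{-1}-(D_n+i)^{-1}\big)\leq\sum_{k>n}\delta_k
\quad\Longrightarrow\quad\|\pi_T(b_n)\|>r_n.
\end{equation}
This is possible by Lemma \ref{rank}(1), because the rank of $\pi_T(b_n)-\pi_{D_n}(b_n)$ is at most a constant, depending only on $b_n$, times the rank on the left.

Let $V$ be the limit of the $V_n$ in $L^p$, and let $e_n$ be as in \eqref{tails}. Then $e_nH\subseteq\Dom V$ and $Ve_n=V_ne_n$. In particular $Ve_0=0$, so $\rk V<\varepsilon$. Clearly $\|V\|_p<\varepsilon$.

Put $\mathcal{E}=\bigcup_n(\Dom D\cap e_nH)$. For any $y\in N$, the orthogonal complement of $\ker((1-e_n)y)$ has trace at most $\tau(1-e_n)$, which tends to zero. Taking $y=(D+i)^{-1}$ shows that $(D+i)\mathcal{E}$ is dense, and hence so is $\mathcal{E}$. If $\zeta\in\ker((1-e_n)(D_n\pm i)^{-1})$, then $\xi=(D_n\pm i)^{-1}\zeta$ lies in $\mathcal{E}$ and $(D+V\pm i)\xi=\zeta$. So $(D+V\pm i)\mathcal{E}$ is dense, the symmetric operator $D+V$ is essentially selfadjoint, and
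\begin{equation}\label{resolvent}
\rk\big((D'+i)^{-1}-(D_n+i)^{-1}\big)\leq\sum_{k>n}\delta_k\qquad(n\geq0).
\end{equation}
Since $D_n\to D'$ on the core $\mathcal{E}$, we have convergence in the strong resolvent sense.

(1) For $a\in S$ the bound $\|[e^{itD_n},a]\|\leq\frac32|t|$ passes to the limit. Hence $a$ preserves $\Dom D'$ and $[D',a]$ is bounded. The set $S$ spans $\A$, and the remaining claims follow from \eqref{resolvent} with $n=0$.

(2) For selfadjoint $T$ we have the strongly convergent integral
\[
F_T=\frac1\pi\int_0^\infty\Big(\big(T+i\sqrt{1+t^2}\big)^{-1}+\big(T-i\sqrt{1+t^2}\big)^{-1}\Big)\,dt.
\]
The resolvent identity gives $\|F_{D_n}-F_D\|_p\leq\|V_n\|_p<\varepsilon$. Now $F_{D_n}\to F_{D'}$ strongly, and the $L^p$-norm is lower semicontinuous. So $F_{D'}-F_D\in N\cap L^p\subseteq\kom_N$, and Lemma \ref{canonical} applies.

(3) By \eqref{persist}, \eqref{resolvent} and density, $\|\pi_{D'}(b)\|\geq\nu(b)$ for all $b$. It remains to show that $sD'+\lambda$ belongs to the set $\mathcal{X}$ of selfadjoint operators $T$ satisfying $\|\pi_T(b)\|\leq\nu(b)$ for all $b$. This set contains $D+\Omega$ and is closed under strong resolvent limits. For $\mu>0$ put
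\[
G_\mu=D(1+D^2/\mu^2)^{-1}=\frac{\mu^2}{2}\big((D+i\mu)^{-1}+(D-i\mu)^{-1}\big).
\]
Then $\|[G_\mu,a]\|\leq\|[D,a]\|$, so $L(G_\mu)\leq1/2$. It follows that
\[
W_\mu=sV_n-(1-s)G_\mu+\lambda\in\Omega\qquad(0\leq s\leq1,\ \lambda\in\rr).
\]
As $\mu\to\infty$, we have $D+W_\mu\to sD_n+\lambda$ on the core $\Dom D$. So $sD_n+\lambda\in\mathcal{X}$, and letting $n\to\infty$ gives $sD'+\lambda\in\mathcal{X}$. Theorem \ref{criterion} completes the proof.
\end{proof}

By (1), a unital triple whose resolvent lies in $L^q$ or $L^{q,\infty}$ keeps this property.

\begin{remark}\label{sharp}
Three features of the theorem cannot be removed.

\emph{A perturbation is needed.} Let $e$ be a projection of irrational trace in a II$_1$ factor $M$. Take $\A=C^\infty(\mathbb{T})$, $N=\ope(L^2(\mathbb{T}))\,\bar\otimes\,M$ and $D=-i\frac{d}{d\theta}\otimes1+\frac12\otimes e$. The spectral flow from $D$ to $u^*Du$ is always an integer. But any coefficient algebra contains $(1+D^2)^{-1}$, and hence the kernel projection of $D$, whose trace is irrational.

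\emph{Bounded perturbations do not suffice.} In a II$_\infty$ factor take $\A=\cc1$ and $D=\sum n^2p_n$, where the $p_n$ are projections of trace one with sum $1$. If $V$ is bounded, the spectrum of $|D+V|$ has gaps tending to infinity. So every coefficient algebra $B$ for $D+V$ contains a non-zero projection. Then $\tau_*(K_0(B))\neq0$, whereas $K_1(A)=0$.

\emph{The hypothesis on $N$ is necessary.} Let $e\in N$ be a minimal projection, and take $\A=\cc e$ and $D=0$. For any $D'$, the algebra $\B(D')$ lies in the closed ideal generated by $e$, which is isomorphic to the compact operators on a Hilbert space. So $K_1(\B(D'))=0$, whereas $K_0(A)=\mathbb{Z}$.
\end{remark}

\section{Subalgebras of the $\tau$-Compact Operators}\label{subalg}

We now enlarge coefficient algebras while controlling their $KK$-theory. Until Theorem \ref{intermediate}, $N$ is a factor of type II$_\infty$ and $J=\kom_N$. Thus $J$ is simple and non-unital, and has no minimal projections. Traces on $C^*$-algebras are lower semicontinuous and may take the value $\infty$. A subalgebra of $\kom_N$ is \emph{monotracial} if its densely defined traces are exactly the finite multiples of $\tau$.

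\subsection{Embedding Lemmas}

The first lemma is standard. Compare \cite[II.8.5]{Bl2} and \cite{Sk1}.

\begin{lemma}\label{good}
Every separable subalgebra of $J$ is contained in a separable, stable, simple, monotracial algebra $Y\subseteq J$ such that $K_1(Y)=0$ and $\tau_*$ identifies $K_0(Y)$ with a divisible subgroup of $\rr$.
\end{lemma}

\begin{proof}
Take a strictly positive element of the subalgebra. Its spectral projections for $(1/n,\infty)$ have finite trace, so they are dominated by an increasing sequence of projections with strictly increasing integer traces. Hence the subalgebra lies in a copy of $M\otimes\kom$ in $J$, where $M=fNf$ and $\tau(f)=1$. Its matrix entries generate a separable subalgebra of $M$.

The II$_1$ factor $M$ has the Dixmier property, $K_1(M)=0$ and $K_0(M)=\rr$. Starting from a separable unital subalgebra, adjoin countably many elements of $M$ so as to carry out the Dixmier averaging of a dense sequence, kill its $K_1$-group and the kernel of $\tau_*$, and divide its $K_0$-classes by all positive integers. Repeat this countably often, and let $Y_0$ be the closure of the union. Then $Y_0$ has the Dixmier property and a faithful trace, so it is simple with a unique tracial state. Take $Y=Y_0\otimes\kom$.
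\end{proof}

For a separable $C^*$-algebra $W$, let $U(W)$ be the universal $C^*$-algebra generated by the range of a c.p.c.\ map $\upsilon:W\to U(W)$. It is separable, and the maps $s\upsilon$, $0\leq s\leq1$, show that it is contractible. So $Y\to Y*U(W)$ is a homotopy equivalence for every $Y$.

\begin{lemma}\label{free}
Let $Y\subseteq J$ and $W$ be separable. The inclusion of $Y$ extends to an injective $*$-homomorphism $Y*U(W)\to J$.
\end{lemma}

\begin{proof}
Each c.p.c.\ map $\ell:W\to J$ gives an extension $\pi_\ell$ of the inclusion. Let $b$ be a polynomial in elements of $Y$ and $\upsilon(W)$, and let $0<r<\|b\|$. We first find an $\ell$ with $\|\pi_\ell(b)\|>r$.

Let $\rho$ be a faithful representation of $Y*U(W)$ on a separable space, and let $\sigma$ be an irreducible representation of $J$ on $H_\sigma$. Since $J$ is simple and has no minimal projections, $\sigma$ is faithful and $\sigma(J)$ contains no non-zero compact operator. Since $J$ is non-unital, the same holds for the extension of $\sigma$ to the unitisation. Voiculescu's theorem, \cite[Section 1.7]{BO}, applied to the unitisation of $Y$ on a suitable separable reducing subspace of $H_\sigma$, gives isometries $v_n$ with
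\[
\|\sigma(y)v_n-v_n\rho(y)\|\to0\qquad(y\in Y).
\]
The c.p.c.\ maps $\ell_n=v_n\rho(\upsilon(\cdot))v_n^*$ satisfy $\ell_n(w)v_n=v_n\rho(\upsilon(w))$. So for some $n$ and some unit vector $\zeta$ we have $\|b(\sigma,\ell_n)\zeta\|>r$, where $b(\sigma,\ell_n)$ denotes $b$ evaluated in $\sigma$ and $\ell_n$.

Let $E\subseteq H_\sigma$ be the finite dimensional space spanned by $\zeta$ and its images under the terminal subwords of the monomials of $b(\sigma,\ell_n)$, and let $P_E$ be the projection onto $E$. By Kadison's transitivity theorem, restriction to $E$ maps $\{x\in J:[\sigma(x),P_E]=0\}$ onto $\ope(E)$. By the Choi--Effros theorem this surjection has a c.p.c.\ section $\gamma$. Put $\ell(w)=\gamma(P_E\ell_n(w)|_E)$. Then $\sigma(\pi_\ell(b))\zeta=b(\sigma,\ell_n)\zeta$, so $\|\pi_\ell(b)\|>r$.

Now let $\ell':W\to J$ be any c.p.c.\ map. Apply Lemma \ref{rank}(2) to $\pi_\ell(b)$, with $\Sigma$ the set of its letters and $m$ its degree. Put $q=q_m$ and
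\[
\ell''(w)=(1-q)\ell'(w)(1-q)+q\ell(w)q.
\]
Then $\ell''$ is c.p.c., and $\pi_{\ell''}(b)q_0=\pi_\ell(b)q_0$, so $\|\pi_{\ell''}(b)\|>r$. Also $\rk(\ell''(w)-\ell'(w))\leq2\tau(q)$ for all $w$, and $\tau(q)$ is as small as we wish.

Starting from the zero map, make this change successively for all pairs $(b,r)$, with $b$ in a countable dense set of polynomials and $r<\|b\|$ a positive rational. By \eqref{tails}, if the rank bounds are summable, the maps converge pointwise strongly to a c.p.c.\ map $\ell_\infty$. Its values have finite rank, and so lie in $J$. By Lemma \ref{rank}(1), if the bounds decrease fast enough, each inequality persists in the limit, just as in \eqref{persist}. Then $\pi_{\ell_\infty}$ is isometric.
\end{proof}

The next lemma replaces a factorisation by $*$-homomorphisms with a factorisation by inclusions.

\begin{lemma}\label{inside}
Let $B_1\subseteq Y\subseteq J$ and $Z$ be separable, and let $\xi:B_1\to Z$ and $\psi:Z\to Y$ be $*$-homomorphisms whose composition is the inclusion. There are separable algebras $B_1\subseteq B_2\subseteq P\subseteq J$ with $Y\subseteq P$, and a surjective $*$-homomorphism $\phi:B_2\to Z$, such that
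\begin{enumerate}
\item $\phi$ is an equivalence and extends $\xi$;
\item $\ker\phi$ is an ideal in $P$;
\item $\psi\phi$ and the inclusion of $B_2$ have the same class in $KK(B_2,J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\xi$ is injective, so $Z$ and $Y$ embed in the full amalgamated free product $Z*_{B_1}Y$, \cite[Theorem 4.2]{Ped}. By (K4) of the Appendix, this embeds in turn in a separable $KK$-contractible algebra $Q$. Let $\lambda_Z$ and $\lambda_Y$ be the resulting embeddings in $Q$. Put $W=Y\oplus Q$ and
\[
g=(\id,\lambda_Y):Y\to W,\qquad j=(\psi,\lambda_Z):Z\to W.
\]
Then $g$ is an equivalence, $j$ is injective, and $j\xi=g|_{B_1}$.

By Lemma \ref{free} we may regard $P=Y*U(W)$ as a subalgebra of $J$. Define $G:P\to W$ by $G|_Y=g$ and $G\upsilon=\id_W$. This is an equivalence and has the c.p.c.\ section $\upsilon$, so $\ker G$ is $KK$-contractible. Put
\[
B_2=G^{-1}(j(Z)),\qquad\phi=j^{-1}G|_{B_2}.
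\]
Then $B_2\supseteq B_1$, and $\phi$ extends $\xi$. It has kernel $\ker G$ and the c.p.c.\ section $\upsilon j$. This proves (1) and (2).

The first component $G_1:P\to Y$ of $G$ is a left inverse to the homotopy equivalence $Y\to P$. So $G_1$ and the inclusion of $P$ have the same class in $KK(P,J)$. The restriction of $G_1$ to $B_2$ is $\psi\phi$, which proves (3).
\end{proof}

\subsection{Simple Intermediate Algebras}

\begin{lemma}\label{step}
Every separable algebra $0\neq B_1\subseteq J$ is contained in a separable algebra $B_2\subseteq J$ such that
\begin{enumerate}
\item the inclusion $B_1\to B_2$ is an equivalence and has a c.p.c.\ left inverse;
\item every closed ideal of $B_2$ which meets $B_1$ non-trivially contains $B_1$;
\item every densely defined trace on $B_2$ restricts to a multiple of $\tau$ on $B_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $Y\supseteq B_1$ as in Lemma \ref{good}. Let $Z_0$ be the mapping cylinder of $B_1\to Y$, with its essential ideal $I_0$, as in Section \ref{cylinder}. Put $I=\pim(I_0)$, as in Lemma \ref{pimsner}, and $Z=Z_0+I$. We obtain maps $\xi:B_1\to Z_0\subseteq Z$ and $\psi:Z\to Z/I=Y$ whose composition is the inclusion. Let $B_2$, $P$ and $\phi$ be given by Lemma \ref{inside}.

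(1) The inclusion $I_0\to I$ is an equivalence. By the five lemma so is $Z_0\to Z$, and hence so are $\xi$ and $B_1\to B_2$. The expectation of Lemma \ref{pimsner} maps $Z$ to $Z_0$ and fixes $Z_0$. The composition $B_2\to Z\to Z_0\to B_1$ is the required left inverse.

(2) It suffices to show that an irreducible representation of $B_2$ which kills some $0\neq b\in B_1$ kills $B_1$. If it is non-zero on $\ker\phi$, it extends to $P$, and the extension kills the simple algebra $Y\supseteq B_1$. Otherwise it factors through $Z$, and kills the non-zero subset $\xi(b)I_0$ of $I_0$. By Lemma \ref{pimsner} it kills $I$. So it factors through $Y$, and simplicity applies again.

(3) Write the trace as $\rho=\bar\rho\circ\pi$, where $\pi$ is a representation and $\bar\rho$ is a faithful normal trace on $\pi(B_2)''$, \cite[Chapter 6]{Dix}. The projection onto the closed span of $\pi(\ker\phi)H_\pi$ is central in $\pi(B_2)''$. It splits $\pi$ into a part which extends to $P$, with the same weak closure, and a part which factors through $Z$. Thus
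\[
\rho=\rho_1|_{B_2}+\rho_2\circ\phi
\]
for traces $\rho_1$ on $P$ and $\rho_2$ on $Z$. The trace $\rho_1$ is finite on a non-zero positive element of $B_1$. So it is densely defined on the simple algebra $Y$, and is a multiple of $\tau$ there. The trace $\rho_2$ is densely defined, so it is finite on the Pedersen ideal, and in particular on a non-zero positive element of $I_0$. By Lemma \ref{pimsner} it vanishes on $I$. It therefore descends to a multiple of $\tau$ on $Y$. As $\psi\phi$ is the identity on $B_1$, the claim follows.
\end{proof}

\begin{theorem}\label{intermediate}
Let $N$ be a factor of type II, and let $0\neq B_0\subseteq\kom_N$ be separable. Let $C$ be separable, and suppose that the class of the inclusion $B_0\to\kom_N$ is $x\grad y$, with $x\in KK(B_0,C)$ and $y\in KK(C,\kom_N)$. Then there are a separable, simple, monotracial algebra $B\subseteq\kom_N$ containing $B_0$ non-degenerately, and an equivalence $z\in KK(C,B)$, such that
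\[
x\grad z=[B_0\to B]\qquad\text{and}\qquad i_*z=y.
\]
\end{theorem}

\begin{proof}
Suppose first that $N$ is of type II$_\infty$. Choose $Y\supseteq B_0$ as in Lemma \ref{good}, large enough that $y$ and the factorisation are defined over $Y$. Theorem \ref{rectify}, followed by Lemma \ref{inside}, gives a separable algebra $B_0\subseteq B_1\subseteq J$ and an equivalence $z_1\in KK(C,B_1)$ with $x\grad z_1=[B_0\to B_1]$ and $i_*z_1=y$.

Iterate Lemma \ref{step} to obtain $B_1\subseteq B_2\subseteq\cdots$, and let $B_\infty$ be the closure of the union. The left inverses compose to give c.p.c.\ maps $B_\infty\to B_n$ which fix $B_n$. By (K5), $B_1\to B_\infty$ is an equivalence. A non-zero closed ideal of $B_\infty$ meets $B_n$ non-trivially for all large $n$, and so contains these algebras. Thus $B_\infty$ is simple.

Let $\rho$ be a densely defined trace on $B_\infty$. Its restriction to each $B_{n+1}$ is densely defined, so $\rho=t\tau$ on every $B_n$, for a single constant $t$. If $e$ is a positive element of the Pedersen ideal of some $B_n$, then $\rho(e\cdot e)$ and $t\tau(e\cdot e)$ are bounded functionals, and so they agree on $B_\infty$. Letting $e$ run through an approximate unit and using lower semicontinuity, we get $\rho=t\tau$.

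Let $B=\overline{B_0B_\infty B_0}$. This is a full hereditary subalgebra of $B_\infty$. So it is simple and monotracial, and $B\to B_\infty$ is an equivalence. Take
\[
z=z_1\grad[B_1\to B_\infty]\grad[B\to B_\infty]^{-1}.
\]

If $N$ is of type II$_1$, write $N=e\tilde Ne$ with $\tilde N$ of type II$_\infty$, and apply the above in $\tilde N$. By non-degeneracy, $B\subseteq N$. For simple separable $Y\subseteq\kom_{\tilde N}$ containing $e$, the inclusion $eYe\to Y$ is an equivalence. So $KK(C,N)\to KK(C,\kom_{\tilde N})$ is bijective, and $i_*z=y$ holds over $N$.
\end{proof}

\section{Von Neumann Spectral Flow for Arbitrary Ideals}\label{ideals}

For a unital triple relative to any pair $(N,J)$, the spectral flow from $D$ to $u^*Du$ is $[u]\grad[D]\in K_0(J)$, by \cite[Corollary 5.6]{KNR}. We now determine when $[D]$ comes from an equivalence with a subalgebra of $J$. The device of placing a residually finite dimensional algebra in a corner to make a homomorphism faithful is familiar; compare \cite{Br}.

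\begin{theorem}\label{dichotomy}
Let $N$ be properly infinite and let $J\neq0$ be a norm closed ideal. The following are equivalent.
\begin{enumerate}
\item $J$ is not a $C^*$-algebra of type I.
\item For every separable $C$ and every $y\in KK(C,J)$, there are a separable $B\subseteq J$ and an equivalence $z\in KK(C,B)$ with $i_*z=y$.
\item For every von Neumann spectral triple relative to $(N,J)$, there are a separable $B\subseteq J$ and an equivalence $x\in KK^1(A,B)$ with $i_*x=[D]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix isometries $v_0,v_1,\dots$ in $N$ with orthogonal ranges.

(1)$\Rightarrow$(2). The ideal $J$ is generated by its projections. So for some projection $e\in J$ the corner $eNe$ is not subhomogeneous. By the type decomposition, $eNe$ contains a copy of $\prod_nM_n(\cc)$.

The map $a\otimes e_{kl}\mapsto v_kav_l^*$, for $k,l\geq1$, embeds $J\otimes\kom$ in $J$. On $J\otimes e_{11}$ it is conjugation by $v_1$, which acts trivially on $KK(\,\cdot\,,J)$. So by (K2), $y$ is represented by a $*$-homomorphism $\psi:qC\to J$ whose range is orthogonal to $v_0Jv_0^*$.

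Embed $qC$ in a separable $KK$-contractible algebra $Q$. A representation of $U(Q)$ is given by a c.p.c.\ map on $Q$, and such a map is a pointwise strong limit of its finite dimensional compressions. So $U(Q)$ is residually finite dimensional, and we may regard it as a subalgebra of $\prod_nM_n(\cc)\subseteq J$. The canonical surjection $G:U(Q)\to Q$ has a c.p.c.\ section, and both algebras are $KK$-contractible. Hence so is $\ker G$, and $G$ restricts to an equivalence $G^{-1}(qC)\to qC$. The $*$-homomorphism
\[
G^{-1}(qC)\to J,\qquad b\mapsto\psi(G(b))+v_0bv_0^*,
\]
is injective. Its second summand factors through $U(Q)$, and so has class zero. We take $B$ to be its image.

(2)$\Rightarrow$(3). Take $C=C_0(\rr)\otimes A$ and use Bott periodicity.

(3)$\Rightarrow$(1). By \cite{Sk2} there is a separable $C^*$-algebra $A$ which is not $KK$-equivalent to any nuclear algebra. Represent it faithfully on $\ell^2$. Choose a finite rank approximate unit $(u_n)$ for $\kom$ with $u_{n+1}u_n=u_n$ and $\sum\|[u_n,a]\|<\infty$ for all $a$ in a dense $*$-subalgebra. As in \cite{BJ}, the operator $D=\sum(1-u_n)$ gives an ordinary spectral triple. For a non-zero projection $e\in J$, the matrix units $v_kev_l^*$ define a normal embedding of $\ope(\ell^2)$ in $N$ which maps $\kom$ into $J$. Extending $D$ by zero, we obtain a triple relative to $(N,J)$. If $J$ were of type I, all its subalgebras would be nuclear, contradicting (3).
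\end{proof}

\section{$C^*$-Spectral Flow and Numerical Spectral Flow}\label{numerical}

For a semifinite spectral triple with coefficient algebra $B$, define homomorphisms
\[
\sfl_B:K_1(A)\to K_0(B),\qquad\sfl_\tau:K_1(A)\to\rr
\]
by $\sfl_B(k)=k\grad[D_B]$ and $\sfl_\tau(k)=\tau_*(k\grad[D])$. For a unital triple and a unitary $u\in\A$, their values on $[u]$ are the $C^*$-spectral flow and the numerical spectral flow from $D$ to $u^*Du$, by \cite[Theorems 5.2 and 6.9]{KNR}. Note that $\sfl_\tau$ depends only on $[D]$. Combining the previous sections gives our main result.

\begin{theorem}\label{main}
Let $(\A,H,D)$ be a semifinite spectral triple relative to $(N,\tau)$, with $A$ separable, and suppose that $N$ has no minimal projections.
\begin{enumerate}
\item There are a separable $C^*$-algebra $B\subseteq\kom_N$ and a $KK$-equivalence $d\in KK^1(A,B)$ with $i_*d=[D]$. The product with $d$ is an isomorphism $K_1(A)\to K_0(B)$, and
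\[
\sfl_\tau\big(K_1(A)\big)=\tau_*\big(K_0(B)\big).
\]
If the triple is unital, then $\sfl(D,u^*Du)=\tau_*([u]\grad d)$ for all unitaries $u\in\A$.
\item Suppose that $\A$ is $\sigma$-precompact, and let $\varepsilon>0$ and $1\leq p<\infty$. Then we may take $B=\B(D')$ and $d=[D'_B]$, for a semifinite spectral triple $(\A,H,D')$ with
\[
D'=\overline{D+V},\qquad\rk V<\varepsilon,\qquad\|V\|_p<\varepsilon.
\]
\item Suppose in addition that $N$ is a factor, and fix $D'$ as in (2). Let
\[
[D]=x\grad y,\qquad x\in KK^1(A,C),\quad y\in KK(C,\kom_N),
\]
be any factorisation through a separable $C^*$-algebra $C$. Then there are a simple monotracial coefficient algebra $B$ for $D'$ and a $KK$-equivalence $z\in KK(C,B)$ such that
\[
[D'_B]=x\grad z\qquad\text{and}\qquad i_*z=y.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (2) is Theorem \ref{perturbation}. Part (1) follows on replacing $\A$ by a countably generated dense $*$-subalgebra.

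For (3), put $B_0=\B(D')$ and $d=[D'_{B_0}]$. Since $i_*d=x\grad y$, the inclusion of $B_0$ in $\kom_N$ has class $(d^{-1}\grad x)\grad y$. Apply Theorem \ref{intermediate} to this factorisation. As $B_0$ is non-degenerate in $B$, both $A$ and $F_{D'}$ multiply $B$ into itself, so $B$ is a coefficient algebra. By Lemma \ref{canonical}, $[D'_B]=d\grad[B_0\to B]=x\grad z$.
\end{proof}

Conversely, every coefficient algebra for $D'$ gives a factorisation of $[D]$. So (3) describes all of them up to $KK$-equivalence. Taking $x$ invertible shows that, in a factor, the algebra in (1) can be chosen simple and monotracial. At the level of $K$-theory we obtain the following.

\begin{corollary}\label{groups}
In the situation of Theorem \ref{main}(3), let $G$ be a countable abelian group, and let $f:K_1(A)\to G$ and $g:G\to\rr$ be homomorphisms with $gf=\sfl_\tau$. There are a simple monotracial coefficient algebra $B$ for $D'$ with $K_1(B)=0$, and an isomorphism $K_0(B)\cong G$ under which $\sfl_B=f$ and $\tau_*=g$.
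\end{corollary}

\begin{proof}
If $X$ is in the bootstrap class, then Lemma \ref{good} and the universal coefficient theorem, \cite[Chapter 23]{Bl}, give
\[
KK(X,\kom_N)=\Hom(K_0(X),\rr).
\]
For type II$_1$, use also the end of the proof of Theorem \ref{intermediate}.

Identify $K_1(A)$ with $K_0(B_0)$ by means of $d$. Choose $X$ in the bootstrap class and $w\in KK(X,B_0)$ inducing an isomorphism in $K$-theory. Choose $X'$ in the bootstrap class with $K_0(X')=G$ and $K_1(X')=0$. Let $w'\in KK(X,X')$ induce $fw_*$ on $K_0$, and let $y'\in KK(X',\kom_N)$ induce $g$. Then $i_*w=w'\grad y'$, since both induce $\sfl_\tau\circ w_*$. Form an exact triangle beginning
\[
X\xrightarrow{\ (w,-w')\ }B_0\oplus X'\xrightarrow{\ (x_0,x')\ }C.
\]
By exactness there is a $y\in KK(C,\kom_N)$ such that $x_0\grad y$ is the class of the inclusion and $x'\grad y=y'$. Since $w_*$ is bijective, the long exact sequence shows that $x'_*$ is bijective, and $(x_0)_*=x'_*f$ on $K_0$. Now apply Theorem \ref{main}(3) to $[D]=(d\grad x_0)\grad y$.
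\end{proof}

For instance, $\tau_*$ can be made an isomorphism from $K_0(B)$ onto the group of values of the spectral flow.

The algebra in Theorem \ref{main}(1) cannot in general be nuclear, as one sees by tensoring the triple in the proof of Theorem \ref{dichotomy} with a II$_1$ factor. We do not know whether it can be chosen nuclear whenever $A$ is nuclear. Like \cite[Theorem 6.9]{KNR}, our theorem concerns odd triples, and we do not claim an even analogue of Theorem \ref{perturbation}.

\section{Appendix on Realising $KK$-Classes}

All algebras in this appendix, other than multiplier algebras, are separable. We use the following known results.

\begin{enumerate}
\item[(K1)] $KK$ is a triangulated category, and extensions with a c.p.c.\ section give natural six term exact sequences, \cite[Section 2]{MN}. In particular a class with a left inverse is the inclusion of a direct summand.
\item[(K2)] Cuntz's algebra $qC$ is canonically equivalent to $C$. Each class in $KK(C,Y)$ is represented by a $*$-homomorphism $qC\to Y\otimes\kom$, or equivalently by a pair of $*$-homomorphisms $C\to M(Y\otimes\kom)$ which agree modulo $Y\otimes\kom$. The natural map $X*X'\to X\oplus X'$ is an equivalence, \cite{Cu}.
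\item[(K3)] The inclusion of a full hereditary subalgebra is an equivalence, by Morita invariance.
\item[(K4)] Let $\toe\supseteq\kom$ be the kernel of the character of the Toeplitz algebra which sends the shift to $1$. It is $KK$-contractible, that is, equivalent to $0$, for instance by \cite[Theorem 4.4]{Pi}. So every $X$ embeds in a $KK$-contractible algebra, namely $X\otimes\toe$.
\item[(K5)] Let $B_\infty$ be the closure of an increasing union of algebras $B_n$, and suppose that there are c.p.c.\ maps $B_\infty\to B_n$ converging pointwise to the identity. Then for every $T$ there is an exact sequence
\[
0\to{\varprojlim}^1KK^1(B_n,T)\to KK(B_\infty,T)\to\varprojlim KK(B_n,T)\to0,
\]
\cite[Section 2.4]{MN}. So if all the $B_n\to B_{n+1}$ are equivalences, then so is $B_1\to B_\infty$.
\end{enumerate}

The next construction is the one studied by Kumjian, \cite{Ku}, for unital algebras.

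\begin{lemma}\label{pimsner}
Every $X\neq0$ is a non-degenerate subalgebra of an algebra $\pim(X)$ with the following properties.
\begin{enumerate}
\item The inclusion is an equivalence.
\item There is a conditional expectation $M(\pim(X))\to M(X)$ mapping $\pim(X)$ onto $X$.
\item Every non-zero element of $X$ is full in $\pim(X)$, and a trace on $\pim(X)$ which is finite on a non-zero positive element of $X$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi$ be a faithful non-degenerate representation of $X$ of infinite multiplicity on a separable space $H_0$. Let $E$ be the Hilbert module $H_0\otimes X$, with left action $\pi\otimes1$. Let $\pim(X)$ be the algebra generated by the creation operators $T_\zeta$, $\zeta\in E$, on the Fock module $X\oplus E\oplus E^{\otimes2}\oplus\cdots$. It contains $X$ non-degenerately. Then (1) is Pimsner's theorem, \cite[Theorem 4.4]{Pi}, and (2) is given by compression to the summand $X$.

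For (3), let $b\in X$ be positive and non-zero, and let $c\in X$ be a contraction. Choose an orthonormal sequence $(\eta_k)$ with $\langle\eta_k,\pi(b)\eta_k\rangle=\delta>0$ for all $k$, and put $T_k=T_{\eta_k\otimes c}$. These are contractions with orthogonal ranges, and $T_k^*bT_k=\delta c^*c$. So the ideal generated by $b$ contains $X$, and is all of $\pim(X)$. For a trace $\rho$ and any $n$,
\[
\rho(b)\geq\sum_{k=1}^n\rho(b^{1/2}T_kT_k^*b^{1/2})=n\delta\rho(c^*c).
\]
If $\rho(b)<\infty$, then $\rho$ vanishes on $X$, and hence on the ideal it generates.
\end{proof}

\begin{lemma}\label{inclusion}
Let $X\neq0$ and $v\in KK(X,X')$. There are an algebra $I$ containing $X$ non-degenerately and an equivalence $w\in KK(X',I)$ such that $v\grad w=[X\to I]$.
\end{lemma}

\begin{proof}
Represent $v$ by a pair $(\phi_+,\phi_-)$ as in (K2), and put
\[
E=\{(a,m)\in X\oplus M(X'\otimes\kom):m-\phi_+(a)\in X'\otimes\kom\}.
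\]
This is an extension of $X$ by $X'\otimes\kom$, with the two sections $s_\pm(a)=(a,\phi_\pm(a))$. The image of $v$ in $KK(X,E)$ is $[s_+]-[s_-]$. Let
\[
X_1=(X'\otimes\kom)\otimes\kom+s_-(X)\otimes\toe\subseteq E\otimes\toe.
\]
This is a split extension of the $KK$-contractible algebra $X\otimes\toe$, so the corner embedding $X'\to X_1$ is an equivalence. Moreover $X_1$ contains $E\otimes e_{11}$, and $s_-\otimes e_{11}$ factors through $s_-(X)\otimes\toe$. So the image of $v$ in $KK(X,X_1)$ is the class of the injective map $s_+\otimes e_{11}$. Use this map to regard $X$ as a subalgebra of $X_1$, and put $I=\overline{X\pim(X_1)X}$. By Lemma \ref{pimsner} and (K3), the inclusions of $X_1$ and $I$ in $\pim(X_1)$ are equivalences, and the lemma follows.
\end{proof}

\subsection{Factorisation by $*$-Homomorphisms}\label{cylinder}

The mapping cylinder of a $*$-homomorphism $\beta:X\to Y$ is
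\[
Z_0=\{(a,f)\in X\oplus C([0,1],Y):f(0)=\beta(a)\}.
\]
The map $a\mapsto(a,\beta(a))$ is a homotopy equivalence $X\to Z_0$, and the first projection is a left inverse to it. Evaluation at $1$ is a surjection $Z_0\to Y$ which extends $\beta$ and has the c.p.c.\ section $y\mapsto(0,t\mapsto ty)$. Its kernel $I_0$ is an essential ideal.

Suppose that $I_0$ is a non-degenerate subalgebra of $I$. Then $Z_0\subseteq M(I_0)\subseteq M(I)$ and $Z_0\cap I=I_0$. So $Z=Z_0+I$ is an extension of $Y$ by $I$ with a c.p.c.\ section. The inclusion $Z_0\to Z$ is a map of extensions which is the identity on $Y$.

\begin{theorem}\label{rectify}
Let $B_0\subseteq Y$ with $Y\neq0$ stable. Suppose that the class of the inclusion is $x\grad y$, where $x\in KK(B_0,C)$ and $y\in KK(C,Y)$. There are $*$-homomorphisms $\xi:B_0\to Z$ and $\psi:Z\to Y$ whose composition is the inclusion, and an equivalence $z\in KK(C,Z)$, such that $x\grad z=[\xi]$ and $z\grad[\psi]=y$.
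\end{theorem}

\begin{proof}
Represent $y$ by a $*$-homomorphism $qC\to Y$. Together with the inclusion of $B_0$, it gives a map $\beta:B_0*qC\to Y$. Let $Z_0$ and $I_0$ be as above. By (K2), $Z_0$ is the direct sum in $KK$ of $B_0$ and $C$. Denote the inclusions of the summands by $j_1\in KK(B_0,Z_0)$ and $j_2\in KK(C,Z_0)$, and put
\[
\kappa=j_1-x\grad j_2.
\]
Then $\kappa$ and $j_2$ also exhibit $Z_0$ as a direct sum. The image of $\kappa$ in $KK(B_0,Y)$ is zero, so $\kappa$ lifts to some $\kappa'\in KK(B_0,I_0)$. Since $\kappa$ has a left inverse, so has $\kappa'$. Let $v$ be the projection of $I_0$ onto a complementary summand. By Lemma \ref{inclusion} we can realise $v$ by a non-degenerate inclusion $I_0\subseteq I$. Put $Z=Z_0+I$, let $\xi$ and $\psi$ be the natural maps, and let $z=j_2\grad[Z_0\to Z]$.

The class $\kappa'$ vanishes in $I$, so $\kappa$ vanishes in $Z$. This says that $[\xi]=x\grad z$. By construction, $z\grad[\psi]=y$.

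To see that $z$ is an equivalence, fix $T$ and consider the six term sequence of the groups $KK^*(T,\cdot\,)$ for the extension $I_0\to Z_0\to Y$. The images of the injective maps $\kappa'_*$ and $\kappa_*$, with zero in the places belonging to $Y$, form an exact subcomplex. The quotient is therefore exact. It maps to the six term sequence of $I\to Z\to Y$, bijectively in the places belonging to $I$ and to $Y$. By the five lemma it maps bijectively in the places belonging to $Z$. There the quotient group is identified by $j_2$ with $KK^*(T,C)$, and the map is the product with $z$. As $T$ is arbitrary, $z$ is an equivalence.
\end{proof}

\begin{thebibliography}{99999}

\bibitem{AAS} P. Antonini, S. Azzali, G. Skandalis, \emph{Unbounded traces, Connes' index theorem for measured foliations, and the Godbillon-Vey invariant in $KK$-theory}, arXiv:2611.24679.

\bibitem{BJ} S. Baaj, P. Julg, \emph{Th\'eorie bivariante de Kasparov et op\'erateurs non born\'es dans les $C^*$-modules hilbertiens}, C. R. Acad. Sci. Paris {\bf 296} (1983), 875--878.

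\bibitem{Bl} B. Blackadar, \emph{$K$-Theory for Operator Algebras}, second edition, Cambridge University Press, 1998.

\bibitem{Bl2} B. Blackadar, \emph{Operator Algebras}, Springer, 2006.

\bibitem{BCDR} C. Bourne, A. L. Carey, K. van den Dungen, A. Rennie, \emph{Analytic index theory and spectral flow in real Hilbert $C^*$-modules}, arXiv:2606.31322.

\bibitem{Br} N. P. Brown, \emph{Invariant means and finite representation theory of $C^*$-algebras}, Mem. Amer. Math. Soc. {\bf 184} (2006).

\bibitem{BO} N. P. Brown, N. Ozawa, \emph{$C^*$-Algebras and Finite-Dimensional Approximations}, American Mathematical Society, 2008.

\bibitem{CGRS} A. L. Carey, V. Gayral, A. Rennie, F. A. Sukochev, \emph{Index theory for locally compact noncommutative geometries}, Mem. Amer. Math. Soc. {\bf 231} (2014).

\bibitem{Cu} J. Cuntz, \emph{A new look at $KK$-theory}, $K$-Theory {\bf 1} (1987), 31--51.

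\bibitem{Dix} J. Dixmier, \emph{$C^*$-Algebras}, North-Holland, 1977.

\bibitem{FS} T. Fack, G. Skandalis, \emph{Connes' analogue of the Thom isomorphism for the Kasparov groups}, Invent. Math. {\bf 64} (1981), 7--14.

\bibitem{KNR} J. Kaad, R. Nest, A. Rennie, \emph{$KK$-theory and spectral flow in von Neumann algebras}, J. $K$-Theory {\bf 10} (2012), 241--277. Numbering as in arXiv:math/0701326.

\bibitem{Ku} A. Kumjian, \emph{On certain Cuntz-Pimsner algebras}, Pacific J. Math. {\bf 217} (2004), 275--289.

\bibitem{MN} R. Meyer, R. Nest, \emph{The Baum-Connes conjecture via localisation of categories}, Topology {\bf 45} (2006), 209--259.

\bibitem{NSW} P. W. Ng, A. Sutradhar, C. Wang, \emph{On spectral flow for operator algebras}, arXiv:2312.12061.

\bibitem{Ped} G. K. Pedersen, \emph{Pullback and pushout constructions in $C^*$-algebra theory}, J. Funct. Anal. {\bf 167} (1999), 243--344.

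\bibitem{Ph} J. Phillips, \emph{Spectral flow in type I and type II factors -- a new approach}, Fields Inst. Commun. {\bf 17} (1997), 137--153.

\bibitem{PR} J. Phillips, I. Raeburn, \emph{An index theorem for Toeplitz operators with noncommutative symbol space}, J. Funct. Anal. {\bf 120} (1994), 239--263.

\bibitem{Pi} M. V. Pimsner, \emph{A class of $C^*$-algebras generalizing both Cuntz-Krieger algebras and crossed products by $\mathbb{Z}$}, Fields Inst. Commun. {\bf 12} (1997), 189--212.

\bibitem{Sk1} G. Skandalis, \emph{On the group of extensions relative to a semifinite factor}, J. Operator Theory {\bf 13} (1985), 255--263.

\bibitem{Sk2} G. Skandalis, \emph{Une notion de nucl\'earit\'e en $K$-th\'eorie (d'apr\`es J. Cuntz)}, $K$-Theory {\bf 1} (1988), 549--573.

\bibitem{W} C. Wahl, \emph{On the noncommutative spectral flow}, arXiv:math/0602110.

\bibitem{Z} R. Zekri, \emph{A new description of Kasparov's theory of $C^*$-algebra extensions}, J. Funct. Anal. {\bf 84} (1989), 441--471.

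\end{thebibliography}
\end{document}
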